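\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\chara}{char}

\begin{document}

\title[Commutators with a regular nilpotent factor]{Commutators with a regular nilpotent factor over principal ideal rings}
\author{Claude}
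\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a principal ideal ring and $n\geq5$. We prove that every
$n\times n$ matrix over $R$ of trace zero equals $XY-YX$, where $Y$ has
trace zero and $X$ is $\SL_n(R)$-conjugate to the nilpotent Jordan block.
This strengthens a theorem of Stasinski, in which $X$ has trace zero and is
regular modulo every maximal ideal, and it carries a theorem of Thompson
from fields to rings. Both hypotheses are optimal. The statement is false
over $\Z$ for $n=2,3,4$, and a Noetherian ring over which it holds for all
$n\geq5$ is a principal ideal ring. Over a Dedekind domain it remains true
for all matrices which are not the sum of a scalar and a matrix of rank at
most two.
\end{abstract}

\maketitle

\section{Introduction}

For a commutative ring $R$, write $\gl_n(R)$ for the $n\times n$ matrices
over $R$, with bracket $[X,Y]=XY-YX$, and $\fsl_n(R)$ for those of trace
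zero. Every element of $\fsl_n(R)$ is a commutator in $\gl_n(R)$ when $R$ is
a field, by Albert and Muckenhoupt \cite{AM}, when $R=\Z$, by Laffey and
Reams \cite{LR}, and when $R$ is any principal ideal ring (PIR), by
Stasinski \cite{St1}. Stasinski later showed \cite[Theorem~5.3]{St2} that,
over a PIR and for $n\geq3$, one can write $A=[X,Y]$ with
$X,Y\in\fsl_n(R)$ and with $X$ regular modulo every maximal ideal.

The matrix $X$ constructed in \cite{St2}, and even its characteristic
polynomial, depends on $A$. Over fields one has more control. Thompson
\cite{Th} proved that, with a few small exceptions, one can take $X$
nilpotent and $Y$ of trace zero, and results on prescribing distinct
eigenvalues for $X$ are due to Johnson \cite{Jo} and Gibson \cite{Gi}. As is
pointed out in \cite[Remark~4.4]{St2}, the method of that paper does not give
a nilpotent $X$, even over a field. Over any ring, a triangular matrix of
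trace zero is a commutator with a Jordan block as one factor, and Suwama
\cite[Lemma~2.4 and Theorem~2.5]{Su} applied this to B\'ezout domains with
algebraically closed fraction field, where every matrix can be
triangularised. Mesyan \cite{Me} showed that over any ring a trace zero matrix
is a sum of two commutators whose first factors are fixed in advance.

We show that over a PIR one commutator, with first factor in one fixed
conjugacy class, is enough. Let
\[
J=E_{21}+E_{32}+\dots+E_{n,n-1}
\]
be the nilpotent Jordan block. Our main result, Theorem~\ref{thm:main}, says
that for every PIR $R$ and every $n\geq5$,
\begin{equation}\label{eq:main}
\fsl_n(R)=\{[gJg^{-1},Y]\mid g\in\SL_n(R),\ Y\in\fsl_n(R)\}.
\end{equation}
There is no restriction on the characteristic or on the residue fields. The
matrix $X=gJg^{-1}$ has trace zero and is regular in $\gl_n(R/\mfp)$ for
every maximal ideal $\mfp$, as in \cite{St2}, and in addition it is
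nilpotent. In Section~\ref{sec:sharp} we show that neither hypothesis can be
relaxed, even if $Y$ is allowed to have any trace: \eqref{eq:main} fails over
$\Z$ for $n=2,3,4$, and its validity for all $n\geq5$ characterises PIRs among
Noetherian rings. Nevertheless, over any Dedekind domain the right hand side
of \eqref{eq:main} contains every $A\in\fsl_n(R)$ which is not the sum of a
scalar and a matrix of rank at most two.

The proof starts from the trace criterion of Laffey and Reams, which for $J$
says that the sum along each diagonal above the main one must vanish. The
condition $\tr(Y)=0$ adds one congruence modulo $n$
(Section~\ref{sec:criterion}). Thus we have to find an integral point on a
certain subvariety of $\SL_n$ depending on $A$. We study this variety in
Sections~\ref{sec:moves} and~\ref{sec:variety}. In Section~\ref{sec:local} we
show that it has points over every completion of $R$. The difficult primes are
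those modulo which $A$, suitably normalised, is a scalar plus a matrix of rank
one. In Section~\ref{sec:main} we pass from local to global points. Here we
use, in an elementary form, two familiar ideas from the theory of strong
approximation, namely the fibration method and the avoidance of subsets of
codimension two in affine space (see, for instance, \cite{CTX} and the survey
\cite{Wi}).

Finally, some notation. Rings are commutative with identity. We write $e_i$
for the standard column vectors, $e_i^*$ for the standard row vectors and
$E_{ij}=e_ie_j^*$. The entries of a matrix $M$ are $m_{ij}$. When a matrix is
conjugated several times, the same symbols refer to its current entries. For
$i\neq j$, we denote by $T_{ij}(t)$ conjugation by $1+tE_{ij}$. It adds $t$
times row $j$ to row $i$, and then subtracts $t$ times column $i$ from
column $j$.

\section{The criterion for a Jordan block}\label{sec:criterion}

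Let $S$ be a ring and put $\Delta=\sum_{i=1}^{n-1}iE_{i,i+1}$. For
$M\in\gl_n(S)$ define
\[
s_r(M)=\tr(J^rM)=\sum_i m_{i,i+r},\qquad
\tau(M)=\tr(\Delta M)=\sum_i i\,m_{i+1,i}.
\]
We call $M$ \emph{balanced} if $s_1(M)=\dots=s_{n-1}(M)=0$ and
$\tau(M)\in nS$. This property is preserved by adding a scalar matrix and by
multiplying by an element of $S$. The first part of the next lemma is the
criterion of \cite{LR} for $J$. The pair $J,\Delta$ also occurs, transposed,
in \cite[Lemma~4.1]{St2}.

\begin{lem}\label{lem:criterion}
Let $A\in\fsl_n(S)$. Then $A\in[J,\gl_n(S)]$ if and only if $s_r(A)=0$ for
$r=1,\dots,n-1$, and $A\in[J,\fsl_n(S)]$ if and only if $A$ is balanced.
\end{lem}

\begin{proof}
We have $[J,E_{ij}]=E_{i+1,j}-E_{i,j-1}$, where terms with an index out of
range are zero. These matrices span the common kernel of $s_0=\tr$ and
$s_1,\dots,s_{n-1}$, which proves the first assertion. Since
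$[\Delta,J]=1-nE_{nn}$, we have
$\tau([J,Y])=\tr([\Delta,J]Y)\equiv\tr(Y)$ mod $nS$. Finally, if
$\tr(Y)\in nS$, then subtracting a scalar from $Y$ makes its trace zero.
\end{proof}

Let $M^\flat=(m_{n+1-j,n+1-i})_{i,j}$ be the reflection of $M$ in the
antidiagonal. The map $\flat$ reverses products, preserves determinants and
each $s_r$, and changes the sign of $\tau$ modulo $n$. The problem of finding
a balanced $\SL_n(S)$-conjugate is therefore the same for $M$ and $M^\flat$.

\section{Elementary conjugations}\label{sec:moves}

From here until the end of Section~\ref{sec:main} we assume that $n\geq5$.
We name some entries near the upper right corner of $M$:
\[
\gamma=m_{1,n-1},\qquad
\alpha=(\alpha_1,\alpha_2,\alpha_3)=(m_{1,n-2},m_{2,n-1},m_{3n}),\qquad
\kappa=\alpha_3-\alpha_1.
\]
Thus $s_{n-1}=m_{1n}$, $s_{n-2}=\gamma+m_{2n}$ and
$s_{n-3}=\alpha_1+\alpha_2+\alpha_3$.

\begin{lem}\label{lem:moves}
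Let $M\in\gl_n(S)$.
\begin{enumerate}
\item Suppose that $s_{n-1}=s_{n-2}=0$ and that $\gamma$ is a unit, and let
$c\in S$. Applying $T_{32},T_{n,n-1},\dots,T_{n3}$ in turn, we can achieve
$s_1=\dots=s_{n-1}=0$ and $\kappa=c$ without changing $\gamma$. The parameters
are universal polynomials over $\Z$ in the $m_{ij}$, $c$ and $\gamma^{-1}$,
and they vanish if $M$ already has these properties.
\item Suppose that $s_{n-1}=s_{n-2}=s_{n-3}=\gamma=0$ and that $\alpha_3$ is
a unit. Applying $T_{n,r+3}(s_r/\alpha_3)$ for $r=n-4,\dots,1$ in turn, we
achieve $s_1=\dots=s_{n-1}=0$ without changing $\alpha$ or the first two rows.
\item If $s_1=\dots=s_{n-1}=0$, then $T_{n2}(t)$ changes no entry above the
diagonal and adds $t(n\alpha_2-\kappa)$ to $\tau$.
\item Given units $c_1,c_2,c_3,d$, there is a diagonal matrix of determinant
$d$, conjugation by which multiplies each $\alpha_i$ by $\mu c_i$, for a
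common unit $\mu$. Its entries, and $\mu$, are Laurent monomials in
$c_1,c_2,c_3,d$.
\end{enumerate}
\end{lem}

\begin{proof}
Above the diagonal, the only effect of $T_{nj}(t)$ is to subtract $tm_{in}$
from $m_{ij}$ for $i<j$. Hence it subtracts $tm_{j-r,n}$ from $s_r$ for
$r<j$. This gives (2). In (1), the move $T_{32}(t)$ subtracts $t\gamma$ from
$\kappa$, and $T_{n,r+2}(t)$ adds $t\gamma$ to $s_r$ while fixing $\kappa$ and
the $s_{r'}$ with $r'>r$. None of these moves changes $m_{1n}$, $\gamma$ or
$m_{2n}$. In (3), the change in $\tau$ is $t((n-1)\alpha_2-2\alpha_3)$, and
$\alpha_2+2\alpha_3=\kappa$.

For (4), start with $\diag(c_1,c_2,1,\dots,1,c_3^{-1})$. To multiply the
determinant by $\lambda$, multiply the entries in positions $1,2,3$ (positions
$1,3,5$ if $n=5$) by $\lambda$, and then those in positions $2,n-1$ by
$\lambda^{-1}$. This scales the $\alpha_i$ by a common factor.
\end{proof}

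For a matrix $M$ over a field $K$, let $\rho(M)$ be the minimum of
$\rank(M-\lambda)$ over $\lambda$ in an algebraic closure of $K$. If
$\rho(M)\leq2$, then the minimising $\lambda$ has geometric multiplicity
greater than $n/2$, so it lies in $K$. For $M\in\gl_n(S)$, we call a pair
$(v,v')$ of vectors in $S^n$ \emph{free} if $v,v',Mv,Mv'$ are linearly
independent modulo every maximal ideal.

\begin{lem}\label{lem:free}
Let $K$ be a field and $M\in\gl_n(K)$. If $\rho(M)\geq2$, then there is a free
pair. If $\rho(M)\geq3$, then the pairs which are not free have codimension at
least two in affine $2n$-space. If $\rho(M)\geq3$ and $n=5$, then $K^5$ has a
basis of the form $v,v',Mv,Mv',M^2v$.
\end{lem}

\begin{proof}
Let $z_1,\dots,z_s$ generate the cyclic summands in the rational canonical
form, of dimensions $d_1\leq\dots\leq d_s$, and put $v=z_s$. If $d_s\geq4$,
take $v'=M^2v$, and if $d_{s-1}\geq2$, take $v'=z_{s-1}$. Otherwise
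$\rho(M)\geq2$ forces $d_s=3$, and $v'=M^2v+xMv+z_{s-1}$ works for all but one
$x\in K$. If $n=5$ and $\rho(M)\geq3$, then the dimensions are $(5)$, $(2,3)$
or $(1,4)$. For the last assertion we take, respectively, $v'=M^3v$, $v'=z_1$
or $v'=M^3v+xM^2v+z_1$ with suitable $x$.

Dependent pairs have codimension $n-1$. The plane spanned by an independent
pair which is not free either contains an eigenvector or has the form
$\langle x,Mx\rangle$. If $\rho(M)\geq3$, such planes form families of
dimension at most $(n-4)+(n-2)$ and $n-1$, respectively, in a Grassmannian of
dimension $2n-4$.
\end{proof}

Let $(v,v')$ be a free pair and $c$ a unit. A \emph{$c$-frame} for $(v,v')$
is a basis $f_1,\dots,f_n$ of determinant $1$ with
\[
f_1=c^{-1}Mv',\qquad f_2=-c^{-1}Mv,\qquad f_{n-1}=v',\qquad f_n=v.
\]
We identify it with the $g\in\SL_n(S)$ such that $gf_i=e_i$. Frames exist when
$S$ is a local ring or a Dedekind domain, since stably free modules are then
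free and we may rescale $f_3$. The last two columns of $gMg^{-1}$ are $ce_1$
and $-ce_2$, so Lemma~\ref{lem:moves}(1) and (3) give the following.

\begin{lem}\label{lem:good}
Let $S$ be a local ring, $c\in S^\times$, and suppose that $M\in\gl_n(S)$ has
a free pair. Then $M$ has a balanced $\SL_n(S)$-conjugate with $\gamma=c$ and
$\kappa=1$.\qed
\end{lem}

\section{The variety of balanced conjugates}\label{sec:variety}

In this section $K$ is a field and $A\in\gl_n(K)$ satisfies $\rho(A)\geq3$.
We regard $m_{ij},s_r,\tau,\gamma,\alpha,\kappa$ as functions of $g\in\SL_n$,
by evaluating them on $M=gAg^{-1}$. Let $V\subseteq\SL_n$ be defined by
$s_1=\dots=s_{n-1}=0$, and put
\[
\begin{array}{lll}
Z=V, & U=Z\cap\{\gamma\neq0\} & \text{if }n\neq0\text{ in }K,\\[2pt]
Z=V\cap\{\tau=0\},\quad & U=Z\cap\{\gamma\kappa\neq0\}\quad
& \text{if }n=0\text{ in }K.
\end{array}
\]
A point of $Z$ is \emph{nondegenerate} if these $n-1$, respectively $n$,
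equations have linearly independent differentials there. Components are taken
over an algebraic closure, and codimensions are taken in $\SL_n$. The global
argument will need local points in $U$, and our aim here is to show that
certain other points can be moved into $U$.

\begin{lem}\label{lem:smooth}
Let $g\in V$ be a point with $\gamma=0$ and $\alpha\neq0$. Then
$ds_1,\dots,ds_{n-1},d\gamma$ are independent at $g$. If $n=0$ in $K$, then
$\tau$ is not constant on the component of $V\cap\{\gamma=0\}$ through $g$,
and if also $\kappa\neq0$, then $d\tau$ is independent of the above
differentials.
\end{lem}

\begin{proof}
Since the $\alpha_i$ have sum zero, the symmetry $\flat$ allows us to assume
that $\alpha_3\neq0$. To each of the following functions we attach a
one-parameter group:
\[
\begin{array}{c|c|c|c|c|c|c}
m_{1n} & m_{2n} & \gamma & s_{n-3} & s_{n-4} & \cdots & s_1\\ \hline
T_{13} & T_{23} & T_{12}\text{ or }T_{n-2,n-1} & \Lambda & T_{n,n-1} &
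\cdots & T_{n4}
\end{array}
\]
Here we use $T_{12}$ if $\alpha_2\neq0$ and $T_{n-2,n-1}$ otherwise, and
$\Lambda$ is the group of diagonal matrices in Lemma~\ref{lem:moves}(4) with
$c_1=c_2=d=1$. The derivative of each function along its own group is, up to
sign, a non-zero $\alpha_i$, and the derivatives of the earlier functions are
zero. This proves the first assertion. If $n=0$ in $K$ and $\kappa\neq0$, we
can append $\tau$ and $T_{n2}$ to the table.

Suppose that $\kappa=0$, so that $\alpha_1\neq0$. Apply $T_{21}(t)$ and return
to $V$ by Lemma~\ref{lem:moves}(2). This adds $t\alpha_1$ to $m_{2,n-2}$ and
fixes $m_{1,n-3}$. Now $T_{n-2,1}(x)$ changes no entry above the diagonal and
adds $x((n-3)m_{1,n-3}-m_{2,n-2})$ to $\tau$. We obtain a morphism from the
$(t,x)$-plane to $V\cap\{\gamma=0\}$, passing through $g$, along which $\tau$
is not constant.
\end{proof}

\begin{lem}\label{lem:charp}
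Assume that $n=0$ in $K$, and let $W=V\cap\{\gamma\neq0,\ \kappa=0\}$.
\begin{enumerate}
\item Every component of $W$ has codimension $n$, and $\tau$ is constant on
none of them.
\item For every $c\in K^\times$ there is a point of $W(K)$ with $\gamma=c$ and
$\tau=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $s_{n-1},s_{n-2},\kappa,s_{n-3},\dots,s_1$ have independent
differentials on $W$. This is seen as above, using $T_{12}$,
$\diag(\lambda,1,\lambda^{-1},1,\dots,1)$ and the moves of
Lemma~\ref{lem:moves}(1). It gives the codimension.

Identify $K^n$ with $K[t]/(t^n)$ by $e_i=t^{i-1}$. Then $J$ is multiplication
by $t$, and $\Delta=d/dt$ is a derivation because $n=0$ in $K$. Put $q=n-3$ if
$\chara K\neq2$ and $q=n-4$ if $\chara K=2$. Then $q\geq2$ and $q+1\neq0$ in
$K$. Let $\sigma_x$ be the algebra automorphism $t\mapsto t+xt^{q+1}/(q+1)$.
It is lower unitriangular with zero subdiagonal, and $\sigma_xJ\sigma_x^{-1}$
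is a polynomial in $J$ without constant term. Hence
$M\mapsto\sigma_x^{-1}M\sigma_x$ preserves $W$ and $\gamma$. By the chain rule,
$\sigma_x\Delta\sigma_x^{-1}=(1+xJ^q)^{-1}\Delta$. Put
\[
\tau_j=\tr(J^j\Delta M)=\sum_i i\,m_{i+1,i+j}.
\]
On $W$ we have $\tau_{n-2}=\kappa=0$, $\tau_{n-1}=-\gamma$ and $\tau_j=0$ for
$j\geq n$. Therefore
\begin{equation}\label{eq:sigma}
\tau(\sigma_x^{-1}M\sigma_x)=
\begin{cases}
\tau-x\tau_q & \text{if }n\geq6,\\
\tau-x\tau_2-x^2\gamma & \text{if }n=5.
\end{cases}
\end{equation}

\smallskip\noindent\textbf{Case 1:} $q\geq3$. At any point of $W$, apply
$T_{n-1,q}(y)$ and return to $W$ by Lemma~\ref{lem:moves}(1). Among the
entries $m_{ij}$ with $j-i\geq q-1$, this only subtracts $y\gamma$ from
$m_{1q}$ and adds $y\gamma$ to $m_{2,q+1}$. Thus it adds $y\gamma$ to
$\tau_q$. Together with \eqref{eq:sigma}, applied at a point lying on only one
component, this proves (1). It also proves (2), since a $c$-frame and
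Lemma~\ref{lem:moves}(1) provide a point of $W(K)$ with $\gamma=c$.

\smallskip\noindent\textbf{Case 2:} $n=5$. Here (1) follows from
\eqref{eq:sigma}. For (2), choose a basis $v,v',Av,Av',A^2v$. Take a $c$-frame
for $(v,v')$ in which $f_3$ is a multiple of $A^2v+yAv$ plus the combination of
$v$ and $v'$ which makes $m_{13}=m_{23}=0$. The only non-zero entries above
the diagonal are then $m_{14}=c$ and $m_{25}=-c$, so we have a point of $W$.
Moreover $m_{22}=-y$, while $m_{11}$ does not depend on $y$, so we may assume
that $m_{11}\neq m_{22}$. Replacing $f_4$ by $f_4+xf_5$ and $f_1$ by
$f_1-xf_2$ keeps the entries above the diagonal and adds $x(m_{11}-m_{22})$ to
$\tau$. This gives (2).

\smallskip\noindent\textbf{Case 3:} $n=6$ and $\chara K=2$. Given a $c$-frame,
add multiples of $v,v'$ to $f_3,f_4$ so that $m_{13}=m_{14}=m_{24}=0$ and
$m_{23}=m_{12}+m_{34}$. This does not change $m_{12},m_{21},m_{34},m_{43}$,
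and it yields a point of $W$ with
\[
\tau=m_{21}+m_{43},\qquad\tau_2=m_{12}+m_{34}.
\]
The $c$-frame $f_2,f_1,f_4,f_3,f_6,f_5$ yields the same two values in the
opposite order. If $\tau_2=0$, this second frame proves (2). Otherwise we use
\eqref{eq:sigma}.

For (1) we may assume that $K$ is algebraically closed. First, $W$ is
irreducible. Indeed, the triples $(v,v',g)$ with $(v,v')$ free, $g\in\gl_n$,
and
\[
gv=e_n,\quad gv'=e_{n-1},\quad e_1^*gAv=0,\quad e_1^*gAv'+e_2^*gAv=0
\]
form an affine bundle over the irreducible variety of free pairs. The open
subset where $\det g$ and $e_1^*gAv'$ are non-zero maps onto $W$: divide the
third row of $g$ by $\det g$, and apply Lemma~\ref{lem:moves}(1).

By \eqref{eq:sigma} it now suffices to find one frame with
$m_{12}+m_{34}\neq0$. Suppose that there is none. Rescaling $f_3$ and $f_4$
inversely, we see that $m_{12}=m_{34}=0$ for all frames. As we may add
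multiples of $f_1$ to $f_3$ and $f_4$, the vanishing of $m_{12}$ gives
$A^2v\in\langle v,Av,v'\rangle$ for all free pairs. Letting $v'$ vary, we get
$A^2v\in\langle v,Av\rangle$ for generic $v$. So $A$ has a quadratic minimal
polynomial, and $\Pi=\langle v,v',Av,Av'\rangle$ is invariant. The vanishing
of $m_{34}$ now says that $A$ acts on $K^6/\Pi$ as a scalar $\lambda$. If the
minimal polynomial is $(t-\lambda)(t-\lambda')$, then the image of $A-\lambda$
lies in $\Pi\cap\ker(A-\lambda')$. This space has dimension at most two, which
contradicts $\rho(A)\geq3$.
\end{proof}

\begin{prop}\label{prop:closure}
Let $g\in Z(K)$ satisfy one of the following conditions:
\begin{equation}\label{eq:three}
\gamma\neq0;\qquad\alpha\neq0;\qquad n=5\text{ and }m_{12}\neq0.
\end{equation}
Then every component $C$ of $Z$ through $g$ meets $U$. If moreover $K$ is
complete for a discrete valuation and $g$ is nondegenerate, then $g$ is a limit
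of points of $U(K)$.
\end{prop}

\begin{proof}
The codimension of $C$ is at most $n-1$ if $n\neq0$ in $K$, and at most $n$
otherwise. Suppose that $\gamma$ vanishes on $C$. If $\alpha\neq0$ at some
point of $C$, then Lemma~\ref{lem:smooth} contradicts this bound.

Thus $\alpha$ vanishes on $C$. Then $n=5$, we have $m_{12}\neq0$ at $g$, and
$C$ lies in the variety $\mathcal H$ defined by $m_{ij}=0$ for $j\geq i+2$. At
$g$, each of $T_{23},T_{24},T_{25}$ moves exactly one of
$m_{13},m_{14},m_{15}$ to first order, while $T_{34}$ and $T_{45}$ move none
of them. Since $s_1=0$, one of $m_{23},m_{34},m_{45}$ is non-zero, so $T_{34}$
or $T_{45}$ moves $m_{24}$ or $m_{35}$ to first order. Hence a component
$\mathcal H_1\supseteq C$ of $\mathcal H$ has codimension at least $4$. It is
stable under the connected group of lower triangular matrices in $\SL_5$. The
diagonal torus acts on the entries $m_{i,i+1}$ by distinct characters, so
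$s_1$ does not vanish identically on $\mathcal H_1$. A component
$\mathcal H_2\supseteq C$ of $\mathcal H_1\cap\{s_1=0\}$ therefore has
codimension at least $5$. It is stable under $T_{21}(t)$, and along the orbit
of $g$ the function $\tau$ is a polynomial with leading term $-m_{12}t^2$. So
$C$ has codimension at least $5$, and at least $6$ if $5=0$ in $K$. This is
again a contradiction.

Hence $\gamma$ does not vanish identically on $C$. If $n=0$ in $K$, neither
does $\kappa$, by Lemma~\ref{lem:charp}(1). So $C$ meets $U$. Finally, by the
implicit function theorem, every neighbourhood in $Z(K)$ of a nondegenerate
point is Zariski dense in the component through that point.
\end{proof}

\section{The local case}\label{sec:local}

In this section $\cO$ is a complete discrete valuation ring with maximal ideal
$\mfp$, residue field $k$, fraction field $K$ and absolute value $|\cdot|$. A
bar denotes reduction mod $\mfp$. The absolute value of a vector is the
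maximum of those of its entries.

\begin{prop}\label{prop:local}
Let $A\in\gl_n(\cO)$ with $\rho(A)\geq3$. Then there is a
$g\in U(K)\cap\SL_n(\cO)$ such that $gAg^{-1}$ is balanced.
\end{prop}

\begin{proof}
If $n\neq0$ in $K$, then $\tau\in n\cO$ is an open condition. By
Proposition~\ref{prop:closure}, it is therefore enough, in every
characteristic, to find a balanced $\SL_n(\cO)$-conjugate which lies in $U$,
or which is nondegenerate and satisfies \eqref{eq:three}.

Subtracting a scalar and dividing by an element of $\cO$, we may assume that
$\bar A$ is not scalar. If $\rho(\bar A)\geq2$, we are done by
Lemmas~\ref{lem:free} and~\ref{lem:good}. Otherwise there is a congruence
$A\equiv\lambda+uw$ mod $\eps$, with $\eps\in\mfp$, a unimodular column $u$ and
a unimodular row $w$. Any such $\eps$ divides $v\wedge v'\wedge Av\wedge Av'$
for all $v,v'\in\cO^n$, so by Lemma~\ref{lem:free} we can choose the congruence
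with $|\eps|>0$ minimal. Subtracting $\lambda$, we are reduced to the matrix
\[
M=uw+\eps N,\qquad N\in\gl_n(\cO).
\]
Let $H=\ker\bar w\subseteq k^n$. We claim that
\begin{equation}\label{eq:minimal}
\text{there is a }v'\in H\text{ such that }v',\ \bar Nv',\ \bar u
\text{ are linearly independent.}
\end{equation}
Otherwise each $x\in H\setminus k\bar u$ satisfies
$\bar Nx\in\mu(x)x+k\bar u$ for some $\mu(x)\in k$. Considering sums of vectors
which are independent modulo $\bar u$, we see that $\mu$ is constant. These
$x$ span $H$, so $\bar N=\mu+\bar u\bar w'+\bar u'\bar w$ for some $u',w'$.
Lifting $\mu$ to $\cO$, we get $M\equiv\eps\mu+(u+\eps u')(w+\eps w')$ mod
$\eps\mfp$, contrary to the choice of $\eps$.

\smallskip\noindent\textbf{Case 1:} $n$ is a unit in $\cO$. There is then no
condition on $\tau$. We may assume that $w=e_1^*$. Take $v'$ as in
\eqref{eq:minimal} and $v\in H$ outside $\langle v',\bar Nv',\bar u\rangle$. If
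$y$ is a row with $ye_1=0$, conjugation by $1+\eps e_1y$ gives a matrix of the
same form, with $\bar N$ replaced on $H$ by $\bar N-\bar u\bar y$. Choosing
$\bar yv'=0$ and a suitable value of $\bar yv$, we make $(v,v')$ free for
$\bar N$. Lift this pair to $\ker w$. After changing basis in its span, we may
assume that $wNv=0$.

In any basis with $f_2,\dots,f_n\in\ker w$, the matrix $uw$ is supported in the
first column, so $M$ and $\eps N$ agree above the diagonal. If $wNv'$ is a
unit, there is such a basis which is a $1$-frame for $N$. Applying
Lemma~\ref{lem:moves}(1) to $N$ then gives a point of $U$.

If $wNv'\in\mfp$, choose such a basis, of determinant $1$, with
$f_2\equiv-Nv'$ mod $\mfp$, $f_3=Nv$, $f_{n-1}=v'$ and $f_n=v$. If
$\alpha_1(N)$ is a unit, then the pair $(v,v'+f_{n-2})$ is covered by the
previous paragraph. Otherwise $N_{1n}=N_{2n}=0$, $\gamma(\bar N)=0$ and
$\alpha(\bar N)=(0,-1,1)$. By Lemma~\ref{lem:moves}(2) we may assume that
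$s_r(\bar N)=0$ for all $r\geq1$. The groups
$T_{23},\Lambda,T_{n,n-1},\dots,T_{n4}$ from the proof of
Lemma~\ref{lem:smooth} preserve the equation $N_{1n}=0$ and keep $uw$ in the
first column. The Jacobian of $s_{n-2}(N),\dots,s_1(N)$ along them is
invertible mod $\mfp$. Hensel's lemma gives a balanced conjugate with
$\alpha_3\neq0$. Either it lies in $U$, or it is nondegenerate by
Lemma~\ref{lem:smooth}.

\smallskip
From now on let $n\in\mfp$. In particular, $\chara k=5$ if $n=5$. Put $a=wu$.
There is a row $\xi$ such that $\xi u=1$ and $w-a\xi$ is unimodular. For each
such $\xi$ we can choose coordinates with $e_1^*=w-a\xi$, $e_3^*=\xi$ and
$e_3=u$. Then
\[
M=E+\eps N,\qquad E=E_{31}+aE_{33}.
\]
Let $I=\{2,4,5,\dots,n\}$, $D=(N_{ij})_{i,j\in I}$ and $b=(m_{1j})_{j\in I}$.
Thus $b$ is the restriction of $\eps(w-a\xi)N$ to $\cO^I=\ker w\cap\ker\xi$. We
are free to choose the basis of $\cO^I$, and we always rescale $e_n$ so that
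the total change of basis has determinant $1$.

\smallskip\noindent\textbf{Case 2:} $|b|>|\eps|^{3/2}$ for some $\xi$, either
for $M$ or for $M^\flat$. By symmetry we may assume that this holds for $M$.
Let $l=n-2$ if $n\geq6$ and $l=2$ if $n=5$. Choose the basis of $\cO^I$ so that
$b=\beta e_l^*$ and $m_{2n}=0$. This is possible because $e_l^*$, $e_2^*$ and
$e_2^*D$ have a common unimodular zero in $\cO^I$. Put $\beta'=-\beta$ if
$n\geq6$ and $\beta'=m_{45}-\beta$ if $n=5$. We may assume that
$|\beta'|\geq|\beta|$: if this fails, then $n=5$, and we replace $e_4,e_5$ by
$e_4/2,2e_5$, which multiplies $m_{45}$ by $4$.

Take unknowns $x,y_4,\dots,y_n,z',z$, and put
\begin{gather*}
h_1=(1+\eps xE_{23})\Bigl(1+\eps\sum_{j\geq4}y_jE_{1j}\Bigr),\qquad
h_2=1+tE_{l,n-1}+t'E_{ln},\\
t'=\frac{\eps^2}{\beta}z',\qquad t=\frac{\eps^3}{\beta\beta'}z.
\end{gather*}
Both fractions lie in $\mfp$, and $h_2$ commutes with $E$. Hence conjugation by
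$h_2h_1$ turns $M$ into
\[
M'=E+\eps h_2N'h_2^{-1}+\eps^2h_2Ph_2^{-1},\qquad
N'=N+x(E_{21}+aE_{23})-\sum_{j\geq4}y_jE_{3j},
\]
where $P$ has entries in $\cO[x,y]$. The entries of $\eps h_2N'h_2^{-1}$ in
positions $(1,n)$ and $(1,n-1)$ are $-t'\beta$ and $-t\beta$. The entry in
position $(2,n)$ is $-\eps t'N_{2l}$ if $n\geq6$, and it is
\[
tm_{45}+\eps t'(N_{55}-N_{22}-tN_{42}-t'N_{52})
\]
if $n=5$. As $\beta\in\eps\cO$, the following $n$ polynomials have coefficients
in $\cO$, and their reductions mod $\mfp$ have the indicated form:
\begin{align*}
\eps^{-1}\tau(M')&\equiv x+\tau(N),\\
\eps^{-1}s_r(M')&\equiv-y_{r+3}+\phi_r(x)\qquad(1\leq r\leq n-3),\\
\eps^{-2}s_{n-1}(M')&\equiv-z'+\phi_{n-1}(x,y),\\
\beta\eps^{-3}s_{n-2}(M')&\equiv z+\phi_{n-2}(x,y,z').
\end{align*}
This system is triangular, so by Hensel's lemma the polynomials have a common
zero in $\cO^n$ with invertible Jacobian. The resulting conjugate is balanced
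and nondegenerate. Its $(1,l)$-entry is congruent to $\beta$ mod $\eps^2$, and
so is non-zero. Thus \eqref{eq:three} holds.

\smallskip\noindent\textbf{Case 3:} $|b|\leq|\eps|^{3/2}$ for every $\xi$, both
for $M$ and for $M^\flat$. In particular, $(w-a\xi)N$ vanishes mod $\mfp$ on
$\ker w\cap\ker\xi$. If $a$ were a unit, then $w-a\xi$ would run through all
unimodular rows annihilating $u$, and we would get $\bar Nx\in kx+k\bar u$ for
all $x\in H$, contrary to \eqref{eq:minimal}. So $a\in\mfp$. Varying $\xi$, we
find that $\bar NH\subseteq H$, and the same argument for $M^\flat$ gives
$\bar N\bar u\in k\bar u$. Now fix $\xi$. Then $\bar D$ is the map induced by
$\bar N$ on $H/k\bar u$, which is not scalar by \eqref{eq:minimal}. We can
therefore choose the basis of $\cO^I$ so that $e_2^*D=e_{n-1}^*$. Replacing
$\xi$ by $\xi+e_2^*$ would change the value of $b$ on $e_{n-1}$ by $-\eps a$,
so the hypothesis also yields $|a|\leq|\eps|^{1/2}$.

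The move $T_{1n}(\eps y)$ changes $N$ by $-yE_{3n}$ modulo $\eps$. We use it to
arrange that $N_{3n}\equiv-1$ mod $\mfp$, keeping $|b|\leq|\eps|^{3/2}$. The
submatrix of $\bar N$ in rows $2,3$ and columns $n-1,n$ is now
$\left(\begin{smallmatrix}1&0\\ *&-1\end{smallmatrix}\right)$. Hence
conjugation by a matrix $1+t_2E_{12}+t_3E_{13}$ with $|t_i|\leq|\eps|^{1/2}$
makes $m_{1,n-1}=m_{1n}=0$. It turns $u$ and $w$ into
\[
u=(t_3,0,1,0,\dots,0)^{\mathsf T},\qquad w=(1,-t_2,a-t_3,0,\dots,0).
\]
At this stage $m_{2n}\in\eps\mfp$, $\alpha_1\in\eps\cO$, and
$\alpha_2\equiv-\alpha_3\equiv\eps$ mod $\eps\mfp$. If $n\geq6$, then
$\alpha_1\in\eps\mfp$. If $n=5$ and $|\alpha_1|=|\eps|$, we use
Lemma~\ref{lem:moves}(4), with $d=1$, to make $\alpha$ proportional to
$(1,1,-2)$. In all cases there is a generator $\eps'$ of $\eps\cO$ such that
\begin{equation}\label{eq:alpha}
\alpha/\eps'\equiv(0,1,-1)\bmod\mfp,\qquad\text{or}\qquad
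n=5\text{ and }\alpha/\eps'\equiv(1,1,-2)\bmod\mfp.
\end{equation}

Next apply $T_{23}(-2w_2/w_1)$. Afterwards $u$ and $w$ are still supported on
the first three coordinates, the entries $u_1,u_2,w_2,w_3$ have absolute value
at most $|\eps|^{1/2}$, and $\tau(uw)=u_2w_1+2u_3w_2=0$. Consequently
\begin{equation}\label{eq:small}
\tau(M)\text{ and all entries of }M\text{ above the diagonal lie in }\eps\cO.
\end{equation}
Integral conjugations involving only indices $\geq4$ fix $uw$, and so preserve
\eqref{eq:small}. A move $T_{n-1,n}(t)$ with $t\in\mfp$ makes $m_{2n}=0$. The
last two moves have preserved \eqref{eq:alpha} and the equations
$m_{1,n-1}=m_{1n}=0$.

Now conjugate by the diagonal matrix with $\lambda$ in position $n$,
$\lambda^{-1}$ in position $\max(4,n-2)$, and ones elsewhere. Then $s_{n-3}$
becomes $\lambda\alpha_1+\alpha_2+\lambda^{-1}\alpha_3$ if $n\geq6$, and
$\alpha_1+\lambda\alpha_2+\lambda^{-1}\alpha_3$ if $n=5$. By \eqref{eq:alpha}
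and Hensel's lemma, this vanishes for some $\lambda\equiv1$ mod $\mfp$. Since
$|\alpha_3|=|\kappa|=|\eps|$, it follows from \eqref{eq:small} that the moves
of Lemma~\ref{lem:moves}(2), followed by $T_{n2}(\tau/\kappa)$, have parameters
in $\cO$. The result is balanced, has $\alpha\neq0$, and is nondegenerate by
Lemma~\ref{lem:smooth}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Let $R$ be a Dedekind domain which is not a field, with fraction field $F$. For
a maximal ideal $\mfp$, let $\cO_\mfp$ and $F_\mfp$ be the completions. For a
finite set $\Sigma$ of maximal ideals, let $R_\Sigma$ be the ring of elements
of $F$ which are integral outside $\Sigma$. By the approximation theorem,
$R_\Sigma$ is dense in $\prod_{\mfp\in\Sigma}F_\mfp$. Since $\SL_m(F_\mfp)$ is
generated by elementary matrices, $\SL_m(R_\Sigma)$ is dense in
$\prod_{\mfp\in\Sigma}\SL_m(F_\mfp)$.

\begin{lem}\label{lem:approx}
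Let $A\in\gl_n(R)$ with $\rho(A)\geq3$. For all sufficiently large $\Sigma$,
the pairs which are free over $R_\Sigma$ are dense in
$\prod_{\mfp\in\Sigma}F_\mfp^{2n}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:free}, the ideal of $F[x_1,\dots,x_{2n}]$ generated by the
maximal minors of $(v,v',Av,Av')$ contains two coprime non-constant polynomials
$f,f'$. After a linear change of variables we may assume that $f$ is monic in
$x_{2n}$. The ideal then contains the non-zero resultant
$r(x_1,\dots,x_{2n-1})$ of $f$ and $f'$. Take $\Sigma$ so large that all of
this holds over $R_\Sigma$, and that some $1+\deg f$ elements of $R$ are
distinct modulo every $\mfp\notin\Sigma$. Approximate the first $2n-1$
coordinates by elements of $R_\Sigma$ at which $r\neq0$. Only finitely many
$\mfp\notin\Sigma$ divide this value of $r$. When approximating $x_{2n}$, we
impose at each of them a congruence which makes $f$ a unit.
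\end{proof}

\begin{prop}\label{prop:global}
Every $A\in\gl_n(R)$ with $\rho(A)\geq3$ has a balanced $\SL_n(R)$-conjugate.
\end{prop}

\begin{proof}
Let $U_\mfp$ be the set of $g\in U(F_\mfp)\cap\SL_n(\cO_\mfp)$ such that
$gAg^{-1}$ is balanced over $\cO_\mfp$. It is open in $Z(F_\mfp)$, and it is
non-empty by Proposition~\ref{prop:local}. The image of $(\gamma,\kappa)$ on
$U_\mfp$ is open. Indeed, we can conjugate by
$\diag(\lambda,\lambda,\lambda^{-2},1,\dots,1)$ with $\lambda$ near $1$, apply
Lemma~\ref{lem:moves}(1) with $c$ near $\kappa$, and, if $n=0$ in $R$, apply
$T_{n2}(\tau/\kappa)$.

\smallskip\noindent\textbf{Step 1:} \emph{There is a non-zero $\gamma_0\in R$
which is a value of $\gamma$ on every $U_\mfp$.} Take a free pair over $F$ and
a basis with $f_2=Av'$, $f_3=Av$, $f_{n-1}=v'$ and $f_n=v$. Then
$m_{1n}=m_{2n}=\gamma=0$ and $\alpha_2=\alpha_3=1$. As $F$ is infinite,
Lemma~\ref{lem:moves}(4) lets us rescale the basis so that it has determinant
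$1$, $s_{n-3}=0$ and $\alpha_3\kappa\neq0$. By Lemma~\ref{lem:moves}(2) and
(3), we obtain a point $z\in Z(F)$ with $\gamma=0$ and $\kappa\neq0$. By
Lemma~\ref{lem:smooth}, the equations of $Z$ together with $\gamma$ have
independent differentials at $z$.

For $\mfp$ outside a non-empty finite set $\Sigma$, the point $z$ is integral,
these differentials remain independent mod $\mfp$, $\kappa(z)$ is a unit, $n$
is zero or a unit, and $A$ has a free pair over $\cO_\mfp$. For such $\mfp$,
every non-zero $c\in\cO_\mfp$ is a value of $\gamma$ on $U_\mfp$. For a unit
this is Lemma~\ref{lem:good}, and for a non-unit it follows from Hensel's lemma
at $z$. It remains to choose $\gamma_0\in R$ in the open set $\gamma(U_\mfp)$
for each $\mfp\in\Sigma$.

\smallskip\noindent\textbf{Step 2:} \emph{If $n=0$ in $R$, there is a non-zero
$\kappa_0\in R$ such that $(\gamma_0,\kappa_0)$ is a value of $(\gamma,\kappa)$
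on every $U_\mfp$.} By Lemma~\ref{lem:charp}(2), there is a point of $Z(F)$
with $\gamma=\gamma_0$ and $\kappa=0$. Apply Lemma~\ref{lem:moves}(1) to it
over $F[t]$, with $c=t$. The resulting $\tau$ vanishes at $t=0$, so we can then
apply $T_{n2}(\tau/t)$. This gives a point of $Z(F[t])$ with $\gamma=\gamma_0$
and $\kappa=t$. Enlarge $\Sigma$ so that it is defined over $R_\Sigma[t]$. For
$\mfp\notin\Sigma$, every non-zero $\kappa_0\in R$ is then attained, and for
$\mfp\in\Sigma$ we approximate as before.

\smallskip\noindent\textbf{Step 3.} Enlarge $\Sigma$ so that
Lemma~\ref{lem:approx} applies and so that $\gamma_0$, as well as $\kappa_0$
when it is defined, is a unit in $R_\Sigma$. For $\mfp\in\Sigma$, choose
$g_\mfp\in U_\mfp$ with these values. Let $V'\subseteq\SL_n$ be defined by
$s_{n-1}=s_{n-2}=0$ and $\gamma=\gamma_0$. We claim that
$(g_\mfp)_{\mfp\in\Sigma}$ can be approximated by points of $V'(R_\Sigma)$.

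Consider the scheme
\[
\mathcal P=\{h\in\SL_n\mid he_{n-1}=e_{n-1},\ he_n=e_n,\
h_{11}=h_{22}=1,\ h_{12}=0\}.
\]
Taking the Schur complement of the upper left $2\times2$ block identifies
$\mathcal P$, over $\Z$, with the product of $\SL_{n-4}$ and an affine space.
So $\mathcal P(R_\Sigma)$ is dense in
$\prod_{\mfp\in\Sigma}\mathcal P(F_\mfp)$. If $f$ is a $\gamma_0$-frame for a
free pair $(v,v')$, then $\mathcal Pf$ is precisely the set of $g\in V'$ with
$gv=e_n$ and $gv'=e_{n-1}$.

The pair $(g_\mfp^{-1}e_n,g_\mfp^{-1}e_{n-1})$ is free over $F_\mfp$, because
$\gamma_0\neq0$. Thus $g_\mfp=h_\mfp f_\mfp$, where $f_\mfp$ is a
$\gamma_0$-frame for this pair and $h_\mfp\in\mathcal P(F_\mfp)$. By
Lemma~\ref{lem:approx}, there is a pair $(v,v')$, free over $R_\Sigma$, which
is close to each of these pairs. It has a $\gamma_0$-frame $f'_\mfp$ over
$F_\mfp$ which is close to $f_\mfp$: keep the middle basis vectors and rescale
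the third. It also has a $\gamma_0$-frame $f$ over $R_\Sigma$. Now
$h_\mfp f'_\mfp\in\mathcal P(F_\mfp)f$, and the claim follows from the density
of $\mathcal P(R_\Sigma)$.

Define a morphism $\Phi\colon V'\to Z$ over $R_\Sigma$ as follows. If $n\neq0$
in $R$, apply Lemma~\ref{lem:moves}(1) with $c=\kappa(g)$. If $n=0$ in $R$,
apply it with $c=\kappa_0$, and then apply $T_{n2}(\tau/\kappa_0)$. In both
cases $\Phi(g_\mfp)=g_\mfp$. If $g\in V'(R_\Sigma)$ is close enough to the
$g_\mfp$, then $\Phi(g)$ lies in $Z(R_\Sigma)$ and in $U_\mfp$ for every
$\mfp\in\Sigma$. Hence $\Phi(g)\in\SL_n(R)$. Since $n$ is zero or a unit in
$R_\Sigma$, the corresponding conjugate is balanced over $R$.
\end{proof}

Over a principal ideal domain (PID), the remaining matrices can be treated by
explicit formulas.

\begin{prop}\label{prop:lowrank}
Let $R$ be a PID. Every $A\in\gl_n(R)$ with $\rho(A)\leq2$ has a balanced
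$\SL_n(R)$-conjugate.
\end{prop}

\begin{proof}
There is a $\lambda\in F$ with $\rank(A-\lambda)\leq2$, and $\lambda\in R$
because it is integral. By the Smith normal form, $A-\lambda$ is a multiple of
a matrix
\[
M=uw+\eps u'w',
\]
where $\eps\in R$ may be zero, the columns $u,u'$ are part of a basis, and so
are the rows $w,w'$. It suffices to treat $M$. Put $a=wu$ and $a'=w'u$. Let
$c_3=-a'^2$ if $n=5$ and $c_3=0$ if $n\geq6$.

Choose coordinates in which $w=e_1^*$, $w'=e_2^*$, and $u,u'$ are supported on
the first four positions. There is a row $\xi$ with $\xi u=1$, $\xi u'=c_3$ and
fifth entry $1$. Then $w-a\xi$, $w'-a'\xi$, $\xi$ can be completed to a basis
by $n-3$ rows annihilating $u$. In these new coordinates,
\[
u=e_3,\quad w=e_1^*+ae_3^*,\quad w'=e_2^*+a'e_3^*,\quad
u'=(c_1,\dots,c_n)^{\mathsf T},
\]
and $(c_i)_{i\neq3}$ is unimodular. As $R$ has stable rank at most two, adding
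multiples of the first two coordinates to the last $n-3$ makes
$(c_4,\dots,c_n)$ unimodular. By changing the last $n-3$ coordinates, we make
this vector $(-a',1)$ if $n=5$ and $(0,\dots,0,1)$ if $n\geq6$, and we make the
total change of basis have determinant $1$. In both cases $c_4=-a'c_5$. Put
\[
c=c_1-\eps a'^2c_2c_5,\qquad y_4=\eps c+\eps a'c_2,\qquad y_5=\eps a'c.
\]
Conjugation by $1+y_4E_{14}+y_5E_{15}$ fixes $u$ and $w'$, subtracts
$y_4e_4^*+y_5e_5^*$ from $w$, and changes $u'$ only by replacing $c_1$ with
$c_1+c_5(y_5-a'y_4)=c$. The entries above the diagonal are now zero, except for
\[
m_{12}=\eps c,\quad m_{23}=\eps a'c_2,\quad m_{34}=-y_4,\quad
m_{13}=\eps a'c,\quad m_{35}=-y_5.
\]
So $s_r=0$ for all $r\geq1$. Finally, $\tau=\eps(2c_3+3a'c_4)$, which is
$-5\eps a'^2$ if $n=5$ and zero if $n\geq6$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let $n\geq5$ and $A\in\fsl_n(R)$, where either
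\begin{enumerate}
\item $R$ is a principal ideal ring, or
\item $R$ is a Dedekind domain and $\rank(A-\lambda)\geq3$ for all
$\lambda\in R$.
\end{enumerate}
Then there exist $g\in\SL_n(R)$ and $Y\in\fsl_n(R)$ such that
$A=[gJg^{-1},Y]$.
\end{thm}

\begin{proof}
If $R$ is a domain which is not a field, then Propositions~\ref{prop:global}
and~\ref{prop:lowrank} give a $g\in\SL_n(R)$ such that $g^{-1}Ag$ is balanced.
By Lemma~\ref{lem:criterion}, $g^{-1}Ag=[J,Y']$ with $\tr(Y')=0$, and we take
$Y=gY'g^{-1}$.

By Hungerford's theorem \cite{Hu}, a PIR is a finite product of quotients of
PIDs. A field $K$ is a quotient of $K[t]$, so these PIDs may be assumed not to
be fields. Trace zero matrices lift to trace zero matrices, so \eqref{eq:main}
passes to quotients, and it clearly passes to finite products.
\end{proof}

\section{Optimality of the hypotheses}\label{sec:sharp}

Say that $A\in\fsl_n(R)$ is a \emph{$J$-commutator} if $A=[gJg^{-1},Y]$ for
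some $g\in\GL_n(R)$ and $Y\in\gl_n(R)$. By Lemma~\ref{lem:criterion}, this
means that the matrix $M$ of $A$ in some basis $f_1,\dots,f_n$ of $R^n$
satisfies $s_1=\dots=s_{n-1}=0$.

\begin{prop}\label{prop:small}
For $n=2,3,4$ there is a matrix in $\fsl_n(\Z)$ which is not a
$J$-commutator.
\end{prop}

\begin{proof}
For $n=2$ the matrix $M$ is triangular, so any $A$ without rational eigenvalues
will do. For $n=3$ and $n=4$ we take, respectively,
\[
A=\begin{pmatrix}0&0&98\\1&0&0\\0&7&0\end{pmatrix},\qquad
A=\begin{pmatrix}0&-9&0&0\\1&0&0&0\\0&0&0&-3\\0&0&3&0\end{pmatrix},
\]
and suppose that a basis as above exists.

In the first case $A^3=2\cdot7^3$, so $\Q[A]\cong\Q(\sqrt[3]{2})$, a field in
which $7$ is inert. Write $f_3=xe_1$ with $x\in\Q[A]^\times$. Then
$\det(f_3,Af_3,A^2f_3)$ is $7$ times the norm of $x$, so its $7$-adic valuation
is congruent to $1$ mod $3$. But $m_{13}=0$ and $m_{12}=-m_{23}$, so this
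determinant is $\pm m_{12}m_{23}^2=\mp m_{23}^3$, a contradiction.

In the second case $A^2=-9$, so $\Q^4$ is a vector space over
$\Q[A]\cong\Q(i)$, with basis $e_1,e_3$. The number
$\delta(v,v')=\det(v,Av,v',Av')$ is $3$ times the norm of the determinant of
$(v,v')$ over $\Q(i)$. As $3$ is inert, $\delta(v,v')$ is zero or has odd
$3$-adic valuation. Since $m_{14}=0$ and $m_{24}=-m_{13}$, we have
$\delta(f_4,f_3)=\pm m_{13}^2$, which must therefore vanish. So $f_3,f_4$ span
a line over $\Q(i)$, and hence $m_{13}=m_{23}=m_{24}=0$ and $m_{12}=-m_{34}$.
Also $m_{34}\neq0$, because $A$ has no rational eigenvector. Then
$\delta(f_4,f_2)=\pm m_{34}^2$ is non-zero and has even valuation, a
contradiction.
\end{proof}

\begin{thm}\label{thm:converse}
For a Noetherian ring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ is a principal ideal ring.
\item The equality \eqref{eq:main} holds for all $n\geq5$.
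\item For all $n\geq5$, every element of $\fsl_n(R)$ is a $J$-commutator.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, we only need to show that (3) implies (1). Suppose
that $\mfm$ is a maximal ideal and that $a,b\in\mfm$ are linearly independent
in $\mfm/\mfm^2$. Write $A=aE_{12}+bE_{21}=[X,Y]$ with $X$ conjugate to $J$.
From $\tr(X^rA)=0$ we see that the $(1,2)$- and $(2,1)$-entries of every $X^r$
lie in $\mfm$. Over $R/\mfm$, neither of $e_1,e_2$ then lies in the
$X$-invariant subspace generated by the other. This is impossible, because the
invariant subspaces of $J$ form a chain. Hence every localisation $R_\mfm$ has
principal maximal ideal, so $R$ is a finite product of Dedekind domains and
Artinian PIRs. Property (3) passes to the factors, so we may assume that $R$ is
a Dedekind domain.

Choose $n\in\{5,6\}$ which is non-zero in $R$, and let $L$ be a non-zero ideal.
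Since $R^n\cong L\oplus L^{-1}\oplus R^{n-2}$, there is an idempotent
$e\in\gl_n(R)$ with image isomorphic to $L$. Applying (3) to $1-ne$, we may
assume that $s_r(e)=0$ for all $r\geq1$. Write $e=uw$ over the fraction field.
Let $u_i$ be the first non-zero entry of $u$ and $w_j$ the last non-zero entry
of $w$. If $j>i$, then $s_{j-i}(e)=u_iw_j\neq0$. So $e$ is lower triangular.
Being a non-zero idempotent, it has a diagonal entry equal to $1$. Its image
thus contains a unimodular vector, so it is free and $L$ is principal.
\end{proof}

\begin{rem}
We have not decided whether, for $n=3$ or $4$, one can always take $X$ to be a
nilpotent matrix that is not required to be conjugate to $J$. Nor have we
determined exactly which matrices with $\rho(A)\leq2$ over a non-principal
Dedekind domain are $J$-commutators. The last proof shows that some of them
must be excluded from Theorem~\ref{thm:main}(2).
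\end{rem}

\end{document}
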